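\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Semi-inducibility of forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The semi-inducibility constant $\lambda_H$ of a red-blue graph $H$ is the largest limiting probability that a random map from $V(H)$ to a graph sends red edges to edges and blue edges to non-edges. We prove that it is undecidable whether $\lambda_H$ is at most a given rational, even if $H$ is a forest whose components come from a fixed finite list. In particular, there are forests whose sharp bound has no flag algebra proof. We also show that linear inequalities between the densities of finitely many fixed trees are undecidable, strengthening a theorem of Hatami and Norine. Finally, we characterise the sets that can be defined by extremal problems for trees: they are exactly the effectively closed ones.
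\end{abstract}

\section{Introduction}

A \emph{red-blue graph} is a graph $H$ with each edge coloured red or blue. For a graph $G$, let $\lambda_H(G)$ be the proportion of injections $V(H)\to V(G)$ under which every red edge becomes an edge of $G$ and every blue edge becomes a non-edge. The maximum of $\lambda_H(G)$ over $n$-vertex graphs converges as $n\to\infty$. Its limit $\lambda_H$ is the \emph{semi-inducibility constant} of $H$. The problem of finding it, which contains the inducibility problem, is due to Basit, Granet, Horsley, K\"undgen and Staden~\cite{BGHKS}.

Bodn\'ar and Pikhurko~\cite{BP} studied all non-complete graphs on four vertices. They found flag algebras~\cite{Raz} to be very effective and offered an informal explanation based on the presence of an unconstrained pair in $H$. The case that they left open, the blue-blue-red path, was solved by Deng~\cite{Deng}. Much of the other work also concerns paths and stars, see e.g.\ \cite{BLMPV,CCN,DH}. One may thus hope for a general method for sparse graphs $H$, or at least for forests, whose densities depend only on the iterated degrees of $G$. We show that there is none.

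\begin{theorem}\label{th:forest}
There is a finite family of red-blue trees of diameter at most $6$ with the following property. Consider the pairs $(H,\rho)$ where $H$ is a vertex-disjoint union of copies of these trees and $\rho\in\Q$. The set of such pairs with $\lambda_H\le\rho$ is not recursively enumerable. In particular, no algorithm decides whether $\lambda_H\le\rho$.
\end{theorem}

\begin{corollary}\label{co:flag}
There is a red-blue forest $H$ such that $\lambda_H$ is rational, no flag algebra certificate of any order proves the sharp upper bound on $\lambda_H$, and no extremal graphon is a step function.
\end{corollary}

Let $t(T,G)$ denote the homomorphism density of $T$ in $G$. Hatami and Norine~\cite{HN} proved that linear inequalities between homomorphism densities are undecidable; see~\cite{BRW} for a weighted version. We show that trees suffice.

\begin{theorem}\label{th:linear}
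There are trees $T_1,\dots,T_s$ of diameter at most $6$ such that no algorithm decides, given integers $c_1,\dots,c_s$, whether $\sum_i c_i\,t(T_i,G)\ge0$ for every graph $G$.
\end{theorem}

Our last result determines what extremal problems for trees can express. A set $K\subseteq[0,1]^k$ is \emph{effectively closed} if $\mathbb R^k\setminus K$ is the union of a recursively enumerable family of open balls with rational centres and radii. A \emph{tree functional} is a rational linear combination of densities of trees, regarded as a function of a graphon $W$.

\begin{theorem}\label{th:universal}
A set $K\subseteq[0,1]^k$ is effectively closed if and only if there are tree functionals $g_0,\dots,g_k$ such that $g_0$ is non-negative on all graphons and
\[
K=\{(g_1(W),\dots,g_k(W)) : g_0(W)=0\}.
\]
The trees can be taken from a finite family of trees of diameter at most $6$ which depends only on $k$.
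\end{theorem}

For example, $K$ can be the Cantor set, the point $1/\pi$, or the set of all limiting density vectors of any finite list of graphs, with or without cycles. In contrast, Kenyon, Radin, Ren and Sadun~\cite{KRRS} showed that the entropy maximisers under constraints on star densities are step functions.

Let us compare our method with earlier ones. As in~\cite{HN}, we reduce from Hilbert's tenth problem. There, integers are represented by Tur\'an graphs, which are recognised from their edge and triangle densities. Trees cannot do this, because all regular graphs of a given density have the same tree densities. We instead force one self-similar graphon that lists all integer vectors at once. From the theory of finitely forcible graphons~\cite{LS,GKV,CKM} we take the ideas of recognising parts by their degrees and of using half graphs as coordinate systems. However, the usual ways of forcing a half graph use cycles. The main new step is Claim~\ref{cl:uniform}, where several parts test each other's coordinates using only trees, in such a way that the error contracts.

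This paper is organised as follows. Section~\ref{se:prelim} collects definitions and known results. Section~\ref{se:construction} gives the construction and proves that it is stable. The results stated above are derived in Section~\ref{se:proofs}.

\section{Preliminaries}\label{se:prelim}

We write $\N$ for the set of non-negative integers, $[b]$ for $\{0,\dots,b-1\}$, and $\mu$ for the Lebesgue measure.

\subsection{Graphons}

The facts in this subsection can be found in~\cite{Lov}. A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. For a red-blue graph $H$, let
\[
\lambda_H(W):=\int_{[0,1]^{V(H)}}\ \prod_{ij\text{ red}}W(x_i,x_j)\prod_{ij\text{ blue}}(1-W(x_i,x_j))\,dx .
\]
The density $t(T,W)$ is the case when all edges of $T$ are red. The function $\lambda_H(W)$ is multiplicative over the components of $H$.

For any finite list of graphs, the density vectors of graphons form a compact set, which is the closure of the set of density vectors of graphs. By sampling, each of its points is within $C/\sqrt n$ of the vector of some $n$-vertex graph, where $C$ is computable from the list. Also, $\lambda_H=\max_W\lambda_H(W)$.

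\subsection{Tree polynomials}

A \emph{tree polynomial} is a formal expression built from rational constants by addition, multiplication and the operation $\varphi\mapsto W\varphi$. Given a graphon $W$, it is evaluated as a function on $[0,1]$ by the rule
\[
(W\varphi)(x):=\int_0^1W(x,y)\varphi(y)\,dy .
\]
For example, $d:=W1$ is the degree function. Each tree polynomial is bounded by a constant independent of $W$. Its \emph{depth} is the largest number of nested applications of $W$.

Multiplication corresponds to gluing rooted trees at their roots, and applying $W$ corresponds to attaching a new root. Hence, if $\varphi$ has depth at most $3$, then $\int\varphi$ is a tree functional involving only trees of diameter at most $6$. (We allow the one-vertex tree, whose density is $1$.)

\subsection{Diophantine sets}

We use the Davis--Putnam--Robinson--Matiyasevich theorem in its universal form, see~\cite{Mat}.

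\begin{theorem}\label{th:DPRM}
For every $j\ge1$ there is an integer polynomial $D(e,a,z)$, where $e$ is one variable, $a$ is a $j$-tuple of variables and $z$ is a further tuple, such that every recursively enumerable subset of $\N^j$ equals, for some $e\in\N$,
\[
\{a\in\N^j: D(e,a,z)=0\text{ for some tuple }z\text{ of non-negative integers}\}.
\]
\end{theorem}

Apply this to the halting set and consider the polynomials $D(e,a,\cdot)^2-1$. We obtain the following.

\begin{corollary}\label{co:DPRM}
There are $b\ge3$ and $\Delta\ge1$ such that the set of integer polynomials in $b-1$ variables of degree at most $\Delta$ that are non-negative on $\N^{b-1}$ is not recursively enumerable.
\end{corollary}

\section{The construction}\label{se:construction}

Throughout this section, we fix integers $b\ge3$, $\Delta\ge1$ and $k\ge0$. For $u\in[0,1]$, let
\[
\theta_r(u):=\frac{u+r}{b}\quad\text{for }r\in[b],\qquad\text{and}\qquad\theta_b(u):=u.
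\]

\subsection{A function that lists all integer vectors}

Let $m$ be the number of monomials of degree at most $\Delta$ in the variables $a=(a_1,\dots,a_{b-1})$, and let $v(a)$ be the $m$-vector of these monomials. We identify a polynomial $p$ of degree at most $\Delta$ with its coefficient vector, so that $p(a)=p\cdot v(a)$.

For almost every $u\in[0,1]$, the base-$b$ expansion of $u$ is unique and contains the digit $0$. Let $a_r(u)$ be the number of digits $r$ before the first $0$, and define
\[
F(u):=2^{-\Delta(a_1(u)+\dots+a_{b-1}(u))}\,v(a(u)).
\]
On the remaining null set, let $F:=0$. Each vector of $\N^{b-1}$ equals $a(u)$ on a set of positive measure. Therefore
\begin{equation}\label{eq:positive}
p\ge0\text{ on }\N^{b-1}\quad\Longleftrightarrow\quad p\cdot F\ge0\text{ almost everywhere}.
\end{equation}

For $1\le r<b$, let $A_r$ be the matrix such that $A_rv(a)$ is $2^{-\Delta}$ times the vector obtained from $v(a)$ by substituting $a_r+1$ for $a_r$. By the binomial theorem, $A_r$ is rational and non-negative, with row sums at most $1$. Put $A_0:=0$, $v_0:=v(0)$, and $v_r:=0$ for $1\le r<b$. Then, almost everywhere,
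\begin{equation}\label{eq:F}
F\circ\theta_r=A_rF+v_r,\qquad r\in[b].
\end{equation}
Each value of $F$ is obtained from $v_0$ by applying some of the matrices $A_r$, so it lies in $[0,1]^m$. With $c_r:=\int_0^{r/b}F$, integration of~\eqref{eq:F} gives
\begin{equation}\label{eq:intF}
\int_0^{\theta_r(u)}F=c_r+\frac1b\left(A_r\int_0^uF+u\,v_r\right),\qquad r\in[b].
\end{equation}

We will need various integrals involving $F$ to be rational. The following notion is an analogue of the regular sequences of Allouche and Shallit~\cite{AS}. We identify functions that agree almost everywhere. Call a function on $[0,1]$ \emph{tame} if it belongs to a finite-dimensional $\Q$-space of bounded measurable functions with rational integrals which is closed under $\varphi\mapsto\varphi\circ\theta_r$ for all $r\in[b]$.

\begin{lemma}\label{lm:tame}
Tame functions form a $\Q$-algebra containing $1$, the identity function and the coordinates of $F$. If $\varphi$ is tame and $r\in[b]$, then the following functions are tame:
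\begin{enumerate}
\item[(i)] $\varphi\circ\theta_r$;
\item[(ii)] the function equal to $\varphi\circ\theta_r^{-1}$ on $\theta_r([0,1])$ and to $0$ elsewhere;
\item[(iii)] $(J\varphi)(u):=\int_0^u\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements about linear combinations, $1$, the identity function, (i) and (ii) are immediate from the definition.

By~\eqref{eq:F}, the span of $1$ and the coordinates of $F$ is closed under the substitutions $\theta_r$. Moreover, $\int F=\frac1b(\sum_rA_r\int F+v_0)$. The matrix $\frac1b\sum_rA_r$ has row sums less than $1$, so this rational system has a unique solution. Thus $\int F$ is rational.

Let $\varphi$ and $\psi$ be tame, with witnessing spaces $V$ and $V'$. The span of the products of their elements is finite-dimensional and closed under the substitutions. So, for products, it is enough to show that $\int\varphi\psi\in\Q$. Let
\[
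s_h:=b^{-h}\sum_{\theta}\left(\int\varphi\circ\theta\right)\left(\int\psi\circ\theta\right),
\]
where $\theta$ runs over the $b^h$ compositions of $h$ maps from $\theta_0,\dots,\theta_{b-1}$. This is the inner product of the functions obtained by averaging $\varphi$ and $\psi$ over $b^h$ equal intervals. Hence $s_h\to\int\varphi\psi$.

Also, $s_h$ is the value of a rational linear functional at $M^h(\varphi\otimes\psi)$, for a fixed linear map $M$ on $V\otimes V'$. So $(1-z)\sum_hs_hz^h$ is a rational function over $\Q$. Its limit as $z\to1^-$ is $\lim_hs_h$, which is therefore rational.

Finally, $(J\varphi)\circ\theta_r=\int_0^{r/b}\varphi+\frac1bJ(\varphi\circ\theta_r)$, where the first term is rational. Also $\int J\varphi=\int(1-u)\varphi(u)\,du$ is rational by the case of products. Thus the space $\Q+JV$ witnesses (iii).
\end{proof}

In particular, the vectors $c_r$ and the number $\int|F|^2$ are rational.

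\subsection{Models}

Take disjoint copies of $[0,1]$, called the \emph{core parts} and denoted by
\[
Y_i\ \ (i\in\mathbb Z_{2b+3}),\qquad P,\qquad Q_1,\dots,Q_m,\qquad Z_0,\dots,Z_k .
\]
Let $N$ be their number. Given arbitrary measurable functions $z_0,\dots,z_k:[0,1]^2\to[0,1]$, define a symmetric function $\Gamma$ on the union of the core parts by
\[
\Gamma(x,y):=\begin{cases}
\one[y<\theta_r(x)],& x\in Y_i,\ y\in Y_{i+r+1},\ 0\le r\le b,\\
x,& x\in Y_i,\ y\in P,\\
F_j(x),& x\in Y_i,\ y\in Q_j,\\
z_h(x,y),& x\in Y_0,\ y\in Z_h,
\end{cases}
\]
and by $\Gamma:=0$ on all pairs not covered by these rules or their transposes. There is no conflict, because the residues $\pm1,\dots,\pm(b+1)$ are distinct modulo $2b+3$.

Next, we add parts that make the degree constant on each core part. Give each core part a \emph{shadow}, that is, one more copy of $[0,1]$, and write $x'$ for the copy of $x$. Put
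\[
W(x,y)=W(x',y'):=\Gamma(x,y),\qquad W(x,y')=W(x',y):=1-\Gamma(x,y).
\]
Add a part $S$. Let $W$ be $i/N$ between $S$ and the $i$-th core part for $1\le i\le N$, be $0$ between $S$ and the shadows, and be $1/2$ inside $S$. Lastly, add a part $U$ and let $W$ be $1$ on all pairs that meet $U$.

Give each part measure $\omega:=1/(2N+2)$. We call the resulting graphon a \emph{model}. The model with $z_0=\dots=z_k=0$ is denoted by $W_0$.

By a \emph{class} we mean a core part, the union of all shadows, $S$, or $U$. In every model, the degree function is constant on each class $X$. Its value $d_X$ is, respectively,
\[
\omega(N+1+i/N),\qquad\omega(N+1),\qquad\omega(N+4)/2,\qquad 1 .
\]
These rational numbers are distinct and do not depend on $z_0,\dots,z_k$.

\begin{lemma}\label{lm:rational}
For every red-blue tree $T$, the number $\lambda_T(W_0)$ is a positive rational.
\end{lemma}

\begin{proof}
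Positivity holds because $W_0=1/2$ inside $S$. Since $\lambda_T(W)$ is the integral of a function built from $1$ by products and by the integral operators with kernels $W$ and $1-W$, it is enough to show that each block of $W_0$ maps tame functions to tame functions.

Up to subtracting it from $1$, each block is a tame function of one of its two variables, or $\one[y<\theta_r(x)]$, or the transpose of the latter. The first case follows from Lemma~\ref{lm:tame}. In the second case, $\varphi$ is mapped to $(J\varphi)\circ\theta_r$. In the third case with $r=b$, it is mapped to $\int\varphi-J\varphi$. In the third case with $r<b$, the image equals $\int\varphi$ to the left of $\theta_r([0,1])$, equals $\int\varphi-(J\varphi)\circ\theta_r^{-1}$ on this interval, and is $0$ to its right. All these functions are tame by Lemma~\ref{lm:tame}.
\end{proof}

\subsection{Constraints}

For each class $X$, fix a rational polynomial that is $1$ at $d_X$ and $0$ at the degrees of the other classes. Let $\pi_X$ be this polynomial applied to $d$. For a tree polynomial $\varphi$, put
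\[
[\varphi]_X:=\omega^{-1}\,W(\pi_X\varphi).
\]
In a model, $\pi_X$ is the indicator of $X$. If $X$ is a single part, then $[\varphi]_X(x)$ is the average of $W(x,y)\varphi(y)$ over $y\in X$. Define
\[
\ell:=[1]_P\qquad\text{and}\qquad f:=([1]_{Q_1},\dots,[1]_{Q_m}).
\]
These have depth $2$. In a model, $\ell(x)=x$ and $f(x)=F(x)$ for all $x\in Y_i$.

The following tree polynomials, all of depth at most $3$, are our \emph{constraints}. Here $i$ runs over $\mathbb Z_{2b+3}$, and a vector stands for the list of its coordinates.
\begin{enumerate}
\item[(C1)] $\prod_X(d-d_X)$, with the product over all classes, and $[1]_U-1$.
\item[(C2)] $\pi_U\,([1]_X-1)$ for each core part $X$.
\item[(C3)] $\pi_U\,([\ell]_{Y_i}-\frac12)$, \ $\pi_U\,([\ell^2]_{Y_i}-\frac13)$ \ and \ $\pi_U\,([\,|f|^2]_{Y_0}-\int|F|^2)$.
\item[(C4)] $\pi_{Y_i}\,([1]_{Y_{i+r+1}}-\theta_r(\ell))$ \ and \ $\pi_{Y_i}\,([\ell]_{Y_{i+r+1}}-\frac12\theta_r(\ell)^2)$, for $0\le r\le b$.
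\item[(C5)] $\pi_{Y_i}\left([f]_{Y_{i+r+1}}-c_r-\frac1b\left(A_r[f]_{Y_{i+b+1}}+\ell\,v_r\right)\right)$, for $r\in[b]$.
\end{enumerate}
Let $g(W)$ be the sum of $\int\varphi^2$ over all constraints $\varphi$. This is a non-negative tree functional. It vanishes on every model: for (C5) this is~\eqref{eq:intF}, and the other cases follow directly from the definitions.

\subsection{Stability}

For two numbers that depend on $W$, we write $A\lesssim B$ if $A\le B+C\,g(W)^\alpha$, where $C,\alpha>0$ depend only on $b$, $\Delta$ and $k$. We write $A\approx B$ if $|A-B|\lesssim0$. For functions, $\varphi\approx\psi$ means that $\|\varphi-\psi\|_1\approx0$.

For uniformly bounded functions, this relation is preserved by sums, products, integration and application of $W$. If $g(W)=0$, then it means equality almost everywhere. By the Cauchy--Schwarz inequality, each constraint is $\approx0$.

\begin{lemma}\label{lm:stable}
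There is $\varepsilon_0>0$ such that the following holds for every graphon $W$ with $g(W)\le\varepsilon_0$. There are a partition of $[0,1]$ into measurable sets $V_X$, one for each class $X$, and a uniformly distributed function $u:V_{Y_0}\to[0,1]$ such that
\begin{enumerate}
\item[(i)] for each class $X$, we have $\pi_X\approx\one_{V_X}$, and $d\approx d_X$ on $V_X$;
\item[(ii)] $\mu(V_U)\ge\omega/2$, and $\mu(V_X)\approx\omega$ for each core part $X$;
\item[(iii)] $f\approx F\circ u$ on $V_{Y_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x$ into $V_X$ if $d_X$ is the class degree nearest to $d(x)$, breaking ties by a fixed rule. On $V_X$, all factors of the product in (C1) other than $d-d_X$ are bounded away from $0$. Thus $d\approx d_X$ on $V_X$, and (i) follows.

The second constraint in (C1) gives $\omega\approx\int W\one_{V_U}\le\mu(V_U)$. So $\mu(V_U)\ge\omega/2$ if $\varepsilon_0$ is small. Every bounded function $\varphi$ satisfies
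\[
\left|(W\varphi)(x)-\int\varphi\right|\le\|\varphi\|_\infty\,(1-d(x)),
\]
and $d\approx1$ on $V_U$. Hence each constraint of the form $\pi_U([\varphi]_X-c)$ yields $\omega^{-1}\int_{V_X}\varphi\approx c$. In particular, (C2) gives (ii).

Let $\E_X$ denote the average over $V_X$. For each core part $X$, we now have
\[
[\varphi]_X(x)\approx\E_X\big(W(x,\cdot)\,\varphi\big).
\]
For the rest of the proof, we take the right-hand side as the definition of $[\varphi]_X$, including in $\ell$ and $f$. This affects neither (iii) nor the fact that the constraints are $\approx0$. Now $\ell$ and all coordinates of $f$ take values in $[0,1]$.

Let $\ell_j^*:[0,1]\to[0,1]$ be the non-decreasing rearrangement of the restriction of $\ell$ to $V_{Y_j}$, with respect to the normalised measure. Since this measure has no atoms, there is a uniformly distributed function $u:V_{Y_j}\to[0,1]$ with $\ell=\ell_j^*\circ u$ almost everywhere, see~\cite{Ryff}.

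\begin{claim}\label{cl:uniform}
On each $V_{Y_j}$, it holds that $\ell\approx u$.
\end{claim}

\begin{proof}[Proof of Claim]
Define
\[
e_j(s):=\ell_j^*(s)-s,\qquad E_j(s):=\int_0^se_j,\qquad\eta:=\max_j\|e_j\|_2 .
\]
It is enough to show that $\eta\approx0$. By (C3), we have $E_j(1)\approx0$ and
\[
0\approx\int(\ell_j^*)^2-\frac13=\|e_j\|_2^2+2\int s\,e_j(s)\,ds=\|e_j\|_2^2+2E_j(1)-2\int E_j .
\]
Thus
\begin{equation}\label{eq:variance}
\|e_j\|_2^2\approx2\int E_j .
\end{equation}

Among the functions $w:V_{Y_j}\to[0,1]$ with mean $s$, the mean of $w\ell$ is smallest for $w=\one[u<s]$. Hence every such $w$ satisfies
\[
\E_{Y_j}(w\ell)\ge\int_0^s\ell_j^*=\frac{s^2}2+E_j(s).
\]
Take $r\in[b]$, let $i:=j-r-1$, and apply this inequality to $w=W(x,\cdot)$ for each $x\in V_{Y_i}$. As $E_j$ is $1$-Lipschitz, (C4) gives
\begin{equation}\label{eq:test}
\E_{Y_i}\,E_j(\theta_r(\ell))\lesssim0 .
\end{equation}

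Let $\delta_i(s):=s-\E_{Y_i}\one[\ell\le s]$. For every Lipschitz function $G$, integration by parts gives
\begin{equation}\label{eq:parts}
\E_{Y_i}G(\ell)-\int G=\int G'\,\delta_i .
\end{equation}
Furthermore, $\|\delta_i\|_2=\|e_i\|_2$. Indeed, expanding the squares shows that both $\|\delta_i\|_2^2$ and $\|e_i\|_2^2$ equal $\frac13+\E\,\xi^2-\E\max(\xi,\xi')$, where $\xi$ and $\xi'$ are the values of $\ell$ at two independent random points of $V_{Y_i}$.

By~\eqref{eq:test} and by~\eqref{eq:parts} with $G=E_j\circ\theta_r$, we get
\[
\int E_j\circ\theta_r\lesssim\frac1b\,\|e_j\circ\theta_r\|_2\,\eta .
\]
Average this over $r\in[b]$. The left-hand side becomes $\int E_j$, while the average of $\|e_j\circ\theta_r\|_2$ is at most $\|e_j\|_2\le\eta$ by the Cauchy--Schwarz inequality. Together with~\eqref{eq:variance}, this gives $\eta^2\lesssim\frac2b\,\eta^2$. Since $b\ge3$, the claim follows.
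\end{proof}

So we may replace $\ell$ by $u$ in (C4) and (C5).

\begin{claim}\label{cl:threshold}
For $0\le r\le b$ and $j=i+r+1$, we have $W(x,y)\approx\one[u(y)<\theta_r(u(x))]$ on $V_{Y_i}\times V_{Y_j}$.
\end{claim}

\begin{proof}[Proof of Claim]
Write $\theta:=\theta_r(u(x))$. Since $u$ is uniformly distributed,
\[
\E_{Y_j}\Big(\big|W(x,\cdot)-\one[u<\theta]\big|\cdot|u-\theta|\Big)=\E_{Y_j}\big(W(x,\cdot)(u-\theta)\big)+\frac{\theta^2}2 .
\]
Let $\beta$ be the average of this quantity over $x\in V_{Y_i}$. By (C4), we have $\beta\approx0$. Splitting according to whether $|u-\theta|<\zeta$, we see that the average of $|W(x,y)-\one[u(y)<\theta]|$ is at most $2\zeta+\beta/\zeta$ for every $\zeta>0$. So it is at most $3\sqrt\beta$.
\end{proof}

It remains to prove (iii). For $s\in[0,1]$, define
\[
R_j(s):=\E_{Y_j}\big(f\,\one[u<s]\big)-\int_0^sF .
\]
Each coordinate of $R_j$ is $1$-Lipschitz. By Claim~\ref{cl:threshold}, (C5) and~\eqref{eq:intF}, we have on $[0,1]$ that
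\[
R_{i+r+1}\circ\theta_r\approx\frac1b\,A_rR_{i+b+1},\qquad r\in[b].
\]
Let $\nu:=\max_j\int|R_j(s)|_\infty\,ds$, where $|\cdot|_\infty$ is the maximum norm on $\mathbb R^m$. No $A_r$ increases this norm, so
\[
\int|R_j|_\infty=\frac1b\sum_{r\in[b]}\int|R_j\circ\theta_r|_\infty\lesssim\frac\nu b .
\]
Thus $\nu\approx0$. By the Lipschitz property, $\beta':=\sup_s|R_0(s)|_\infty\approx0$ as well.

Split $[0,1]$ into $b^h$ equal intervals. The function $F$ is almost everywhere constant on each of them, apart from some intervals of total length $(1-1/b)^h$. Therefore
\[
\left|\E_{Y_0}\big(f\cdot(F\circ u)\big)-\int|F|^2\right|\le2mb^h\beta'+m(1-1/b)^h .
\]
Choose $h$ with $b^h\le(\beta')^{-1/2}<b^{h+1}$, or let $h\to\infty$ if $\beta'=0$. Then the right-hand side is $\approx0$. We also have $\E_{Y_0}|f|^2\approx\int|F|^2$ by (C3), and $\E_{Y_0}|F\circ u|^2=\int|F|^2$. Hence $\E_{Y_0}|f-F\circ u|^2\approx0$, proving (iii).
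\end{proof}

\section{Proofs of the main results}\label{se:proofs}

\subsection{Testing a polynomial}

Until Section~\ref{se:universal}, let $b$ and $\Delta$ be given by Corollary~\ref{co:DPRM} and let $k:=0$. An \emph{instance} is a rational polynomial $p$ in $b-1$ variables, of degree at most $\Delta$, whose coefficient vector satisfies $\|p\|_1\le1$. It is \emph{good} if $p\ge0$ on $\N^{b-1}$, and \emph{bad} otherwise. By scaling, the set of good instances is not recursively enumerable.

For an odd positive integer $M$, consider the tree functional
\[
\Phi_p(W):=-\int\pi_{Z_0}^2\,\big([p\cdot f]_{Y_0}\big)^M .
\]
Its integrand has depth $3$. Note that $\Phi_p(W_0)=0$.

\begin{lemma}\label{lm:test}
There are an odd positive integer $M$ and a constant $C_0$ such that the following holds for every instance $p$.
\begin{enumerate}
\item[(i)] If $p$ is good, then $\Phi_p(W)\le C_0\,g(W)^2$ for every graphon $W$.
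\item[(ii)] If $p$ is bad, then there are $c>0$ and models $W_\eta$, for $0<\eta\le1$, such that $\|W_\eta-W_0\|_1\le\eta$ and $\Phi_p(W_\eta)=c\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be good and suppose that $g(W)\le\varepsilon_0$. By Lemma~\ref{lm:stable}, the function $\pi_{Y_0}\,(p\cdot f)$ is within $C\,g(W)^\alpha$ in the $L^1$-norm of the function that equals $p\cdot(F\circ u)$ on $V_{Y_0}$ and $0$ elsewhere. Here $C$ and $\alpha$ do not depend on $p$, because $\|p\|_1\le1$.

The latter function is non-negative by~\eqref{eq:positive}. Hence, for every $x$,
\[
[p\cdot f]_{Y_0}(x)\ge-\omega^{-1}C\,g(W)^\alpha .
\]
So any odd $M\ge2/\alpha$ works for these $W$. Since $\Phi_p$ is bounded uniformly in $p$ and $W$, we can cover the case $g(W)>\varepsilon_0$ by increasing $C_0$.

If $p$ is bad, then $B:=\{x:p\cdot F(x)<0\}$ has positive measure. Let $W_\eta$ be the model with $z_0(x,y):=\one[x\in B,\ y<\eta]$. It differs from $W_0$ on a set of measure at most $8\omega^2\eta\le\eta$, and $\Phi_p(W_\eta)=\omega\eta\,|\int_Bp\cdot F|^M$.
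\end{proof}

Fix this $M$. Expanding all products, we obtain a finite family $\mathcal T$ of trees of diameter at most $6$ such that $g$ and all $\Phi_p$ are linear combinations of the densities of trees in $\mathcal T$. The coefficients of $\Phi_p$ are fixed rational polynomials in the coefficients of $p$.

\begin{proof}[Proof of Theorem~\ref{th:linear}]
Fix an integer $C_1\ge C_0\max_Wg(W)$. If $p$ is good, then $C_1g-\Phi_p\ge0$ on all graphons by Lemma~\ref{lm:test}(i). If $p$ is bad, then this inequality fails for the model $W_1$, on which $g$ vanishes, and thus it fails for some graph. So, after clearing denominators, an algorithm as in the theorem would decide which instances are good.
\end{proof}

\subsection{Passing to a single forest}

\begin{proof}[Proof of Theorem~\ref{th:forest}]
List all red-blue colourings of all trees of $\mathcal T$ with at least one edge, without identifying isomorphic colourings. Let $x_i=x_i(W)$ be the density in $W$ of the $i$-th coloured tree, and let $q_i:=x_i(W_0)$. By Lemma~\ref{lm:rational}, each $q_i$ is a positive rational. Put $q_*:=\min_iq_i$.

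The densities of all colourings of one tree add up to $1$, so
\begin{equation}\label{eq:sum}
\sum_i(x_i-q_i)=0 .
\end{equation}
Both $g$ and $\Phi_p$ are affine functions of $x$ that vanish at $q$. Thus $g(W)=O(\|x-q\|_2)$ and
\[
\Phi_p(W)=\sum_i\gamma_i(x_i-q_i),
\]
where the rationals $\gamma_i$ are computable from $p$ and bounded uniformly in $p$. By Lemma~\ref{lm:test}(i), we can fix a rational $\tau>0$ such that $\tau|\gamma_i|\le1/2$ for all instances and
\begin{equation}\label{eq:tau}
\tau\,\Phi_p(W)\le\frac{q_*}8\,\|x-q\|_2^2\qquad\text{for all good $p$ and all $W$}.
\end{equation}

Given an instance $p$, let $w_i:=q_i(1+\tau\gamma_i)\ge q_*/2$, and let $L$ be the least common denominator of these numbers. Let $H_p$ be the forest with $Lw_i$ vertex-disjoint copies of the $i$-th coloured tree for each $i$. Put
\[
\rho_p:=\lambda_{H_p}(W_0)=\prod_iq_i^{Lw_i}.
\]
The map $p\mapsto(H_p,\rho_p)$ uses only finitely many fixed rational constants, so it is computable. It remains to show that $\lambda_{H_p}\le\rho_p$ if and only if $p$ is good.

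We may ignore graphons with some $x_i=0$, since $\lambda_{H_p}$ vanishes on them. For all other graphons, using~\eqref{eq:sum} in the second identity, we have
\begin{equation}\label{eq:log}
\frac1L\log\frac{\lambda_{H_p}(W)}{\rho_p}=\sum_iw_i\log\frac{x_i}{q_i},
\qquad
\sum_iw_i\,\frac{x_i-q_i}{q_i}=\tau\,\Phi_p(W).
\end{equation}

Suppose that $p$ is good. The second derivative of the logarithm is at most $-1$ on $(0,1]$. So Taylor's formula and~\eqref{eq:tau} give
\begin{equation}\label{eq:good}
\sum_iw_i\log\frac{x_i}{q_i}\le\tau\,\Phi_p(W)-\frac12\sum_iw_i(x_i-q_i)^2\le-\frac{q_*}8\,\|x-q\|_2^2 .
\end{equation}
Hence $\lambda_{H_p}=\rho_p$.

Suppose that $p$ is bad, and take $W_\eta$ from Lemma~\ref{lm:test}(ii). Then $x_i(W_\eta)=q_i+O(\eta)$ as $\eta\to0$. By~\eqref{eq:log},
\[
\frac1L\log\frac{\lambda_{H_p}(W_\eta)}{\rho_p}=\tau c\eta+O(\eta^2),
\]
which is positive for small $\eta$. Hence $\lambda_{H_p}>\rho_p$.
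\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:flag}]
A flag algebra certificate of a given order for $\lambda_H\le\rho$ is a solution of a finite semi-definite feasibility problem with rational data. Its existence, even with arbitrary real entries, is decidable by Tarski's theorem. Thus the instances $p$ for which $\lambda_{H_p}\le\rho_p$ has a certificate form a recursively enumerable set of good instances. Some good instance $p$ lies outside this set. Take $H:=H_p$, so that $\lambda_H=\rho_p$ is rational.

By~\eqref{eq:good}, every extremal graphon $W$ has $x(W)=q$ and therefore $g(W)=0$. By Lemma~\ref{lm:stable}(iii), the function $f$ takes infinitely many values, each on a set of positive measure. This is impossible if $W$ is a step function.
\end{proof}

\subsection{Effectively closed sets}\label{se:universal}

\begin{proof}[Proof of Theorem~\ref{th:universal}]
Suppose first that $K$ has the stated form. The set $\mathcal R$ of all vectors $(g_0(W),\dots,g_k(W))$ is compact, so $K$ is compact too. A closed rational ball $B$ misses $K$ if and only if $\{0\}\times B$ has positive distance from $\mathcal R$. This distance can be computed to any precision by listing all graphs of a sufficiently large order. So we can enumerate the closed rational balls that miss $K$. Their interiors cover the complement of $K$.

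Conversely, let $K$ be effectively closed. Write the balls that enumerate its complement as $\{s:|\nu s-c+c'|<\rho\}$, where $c,c'\in\N^k$ and $\nu,\rho$ are positive integers. Apply Theorem~\ref{th:DPRM} to the set of these tuples, and define
\[
p_s(c,c',\nu,\rho,z):=|\nu s-c+c'|^2+\rho^2\big(D(e,c,c',\nu,\rho,z)^2-1\big).
\]
At a tuple of non-negative integers, this polynomial is negative exactly when $D$ vanishes and $s$ lies in the corresponding ball. Thus $p_s$ is non-negative at all such tuples if and only if $s\in K$.

Choose $b$ and $\Delta$, depending only on $k$, so that $p_s$ has $b-1$ variables and degree at most $\Delta$. The coefficients of $p_s$ are rational polynomials of degree at most $2$ in $s$. After multiplying by a positive rational, we may assume that $\|p_s\|_1\le1$ for all $s\in[0,1]^k$.

Use the construction of Section~\ref{se:construction} with these $b$, $\Delta$ and $k$. Put $\sigma_h:=[1]_{Z_h}$ for $0\le h\le k$, and $\sigma:=(\sigma_1,\dots,\sigma_k)$. Let $g_0$ be obtained by adding to $g$ the integrals of the squares of
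\begin{equation}\label{eq:extra}
\pi_U\big([\sigma_h^2]_{Y_0}-([\sigma_h]_{Y_0})^2\big)\quad(1\le h\le k)
\qquad\text{and}\qquad
\pi_{Y_0}\,(\sigma_0-p_\sigma\cdot f).
\end{equation}
For $1\le h\le k$, let $g_h:=\omega^{-1}\int\pi_{Y_0}\sigma_h$. All integrands have depth at most $3$, and only their coefficients depend on $K$.

Let $s\in K$. Take the model with $z_h:=s_h$ for $1\le h\le k$ and $z_0(x,y):=p_s\cdot F(x)$. The last function takes values in $[0,1]$, since $p_s$ is non-negative on $\N^{b-1}$ and $\|p_s\|_1\le1$. This model satisfies $g_0=0$ and $(g_1,\dots,g_k)=s$.

Now let $W$ be any graphon with $g_0(W)=0$. Then all approximate equalities in Lemma~\ref{lm:stable} are exact. In particular, each $\sigma_h$ takes values in $[0,1]$. Also, $V_U$ has positive measure, and $[\varphi]_{Y_0}$ equals the average of $\varphi$ over $V_{Y_0}$ almost everywhere on $V_U$.

The first constraints in~\eqref{eq:extra} therefore say that each coordinate of $\sigma$ has variance $0$ on $V_{Y_0}$. So $\sigma$ is almost everywhere equal there to $s:=(g_1(W),\dots,g_k(W))$. The last constraint gives $p_s\cdot(F\circ u)=\sigma_0\ge0$ almost everywhere on $V_{Y_0}$. As $u$ is uniformly distributed, \eqref{eq:positive} shows that $s\in K$.
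\end{proof}

\section{Concluding remarks}

The proof of Corollary~\ref{co:flag} uses only that flag algebra proofs are sound and that the bounds they give can be enumerated. It thus applies to every other proof system with these two properties, including those that add symmetrisation or stability arguments.

The forests $H_p$ are disconnected, and our argument needs this in~\eqref{eq:log}. We do not know whether Theorem~\ref{th:forest} remains true when $H$ is required to be a single tree.

We have also not determined the least diameter for which these results hold. The case of diameter $3$ is particularly interesting. It concerns the joint distribution of the degrees at the two ends of an edge, and it contains the blue-blue-red path, the hardest case in~\cite{BP}.

\end{document}
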